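# The Secrecy Capacity of the Wiretap Channel with a Programmable Tapping Device

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wiretap channel is studied in which the wiretapper observes the codeword through a discrete memoryless channel and also programs a tapping device. The device reads a fraction $\alpha$ of the $n$ symbols, adaptively and possibly through noise, and delivers any $\rho n$ bits computed from what it has read. The wiretapper is computationally unbounded. The device is designed with full knowledge of the code, and may be any circuit of size $2^{\delta n}$, for a small $\delta>0$. The semantic secrecy capacity is determined in single-letter form for all finite channels and all $\alpha$ and $\rho$, without any degradedness assumption. The same formula holds for devices of unlimited size that do not see the common randomness selecting the code. The classical wiretap channel, the wiretap channel II, and their combination by Nafea and Yener are recovered as special cases. Achievability follows from a three-layer superposition code and a bound on information densities that holds for every device. The converse uses a compression attack of polynomial size, whose parameters are selected by a fixed point theorem.

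## I. Introduction

In the wiretap channel of Wyner [1] and Csiszár and Körner [2], nature decides what the wiretapper sees, through a fixed discrete memoryless channel (DMC). In the wiretap channel II of Ozarow and Wyner [3], she decides herself, by selecting a fraction of the symbols and reading them without noise. A noisy main channel was added to this model in [4], and the resulting capacity was found in [5]. Nafea and Yener [6] combined the two wiretappers into one, who reads $\alpha n$ chosen symbols and receives the others through a DMC. They found the strong secrecy capacity, and asked which more powerful wiretappers still admit information theoretic guarantees.

In these models, and in the arbitrarily varying models of [7], [8], the wiretapper acquires the codeword symbol by symbol. A physical tap can also compute on what it has read before storing or forwarding it. Cryptography treats such adversaries in the bounded storage model [9] and in leakage-resilient storage. In the latter, Davì, Dziembowski and Venturi [10] protect a noiselessly stored codeword against a bounded number of bits computed by a small circuit. Everlasting secrecy against limited acquisition is also studied in [11] and, with quantum codewords, in [12]. Related models outside secrecy are computationally bounded jammers [13] and relays that do not know the codebook [14]. To our knowledge, the secrecy capacity has not been determined when computed leakage is combined with general noisy channels. The simple estimate that each leaked bit costs one secret bit is not tight in that setting.

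This paper determines that capacity. The wiretapper keeps her DMC output and gains a *programmable tapping device*, which chooses its taps adaptively and outputs an arbitrary function of them. Secrecy is information theoretic, and only the device is limited. Some limit is unavoidable, since an unlimited device that reads the codeword could decode it.

For achievability, we first show that, for an independent and identically distributed (i.i.d.) input, every device leaves one of two layers of the input sufficiently uncertain. The proof uses a change of measure, in the manner of [15]. A counting argument, as in [10], transfers this property to a random superposition code for all small circuits at once. Random binning with doubly exponential concentration, as in [5], [6], then yields secrecy.

For the converse, we construct a device that simulates a memoryless test channel and hashes its output. The simulation follows [16], and its analysis is related to the Poisson matching lemma [17]. We pass to a subcode on which information densities are stable, an idea used in [18]. The auxiliary variables of the converse depend on the attack, while the best attack depends on those variables. A fixed point theorem resolves this circularity.

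Section II describes the model, and Section III states the main result. Sections IV and V prove achievability and the converse. Section VI discusses the result, and Section VII concludes. The supporting lemmas are proved in the Appendices.

## II. Channel Model and Definitions

All alphabets are finite, and logarithms are to base two. We write $X^i=(X_1,\dots,X_i)$, $X_i^n=(X_i,\dots,X_n)$, and $X^{n\setminus i}$ for $X^n$ with $X_i$ removed. The binary entropy function is $h$, its inverse on $[0,1/2]$ is $h^{-1}$, and $a*b=a(1-b)+b(1-a)$. Total variation distance and Kullback-Leibler divergence are denoted by $\mathbb V$ and $\mathbb D$. The rounding of codebook sizes to integers is ignored.

The transmitter sends $X^n$, and the receiver observes $Y^n$ through a DMC $p_{Y|X}$. A second DMC $p_{VZ|X}$ produces $(V^n,Z^n)$. The wiretapper observes $V^n$, but has access to $Z^n$ only through her device. The device may preview $A^n$, where $A_i$ is a fixed function of $V_i$. The main cases are $A=V$ and constant $A$.

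Fix $0<\alpha\le1$ and $\rho\ge0$. A *device* is a deterministic procedure that

1. reads $A^n$;
2. taps at most $\alpha n$ positions, one at a time and in any order, choosing each from everything seen so far, and receives $Z_i$ for each tapped position $i$;
3. outputs a string $L$ of $\lfloor\rho n\rfloor$ bits.

The wiretapper's total observation is $O=(V^n,L)$. A device has *size* $s$ if it is implemented by a circuit of at most $s$ gates. Each gate is either a Boolean gate of fan-in two, or one of at most $\alpha n$ tap gates, which take an index $i$ and return $Z_i$. For large $n$ and $s\ge n$, there are at most $2^{s^2}$ devices of size $s$.

An $(n,2^{nR_s})$ code consists of

1. a message set $\mathcal M$ of size $2^{nR_s}$;
2. a common randomness $\Gamma$, independent of the message $M$, which is known to the transmitter, the receiver and the wiretapper, but is not an input of the device;
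3. a stochastic encoder $P_{X^n|M\Gamma}$ and a decoder $\hat M(Y^n,\Gamma)$.

For a class $\mathcal F_n$ of devices, we require reliability and semantic secrecy [19]:

$$\lim_{n\to\infty}\ \max_m\ \mathbb P(\hat M\ne M\mid M=m)=0,\tag{1}$$

$$\lim_{n\to\infty}\ \max_{f\in\mathcal F_n}\ \max_{P_M}\ I(M;V^n,L\mid\Gamma)=0.\tag{2}$$

The device in (2) may depend on the code. By averaging, (2) also covers random choices among the devices in $\mathcal F_n$, even when the choice is revealed to the wiretapper. We define two capacities.

* $\mathsf C_s(\alpha,\rho)$ is the supremum of the rates achievable *without common randomness* against all devices of size $2^{\delta n}$, for some $\delta>0$.
* $\mathsf C_s^{\rm CR}(\alpha,\rho)$ is the supremum of the rates achievable with common randomness against *all* devices.

The two restrictions cannot both be dropped. If $Z=X$, $\alpha=1$ and $\rho>0$, an unlimited device that knows the code can output a bit of the message.

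## III. Main Result

A *test channel* is a channel $\nu(w|a,z)$ with a finite output alphabet containing a symbol "?", such that

$$\nu(?|a,z)=1-\sigma(a)\quad\text{for all }z.\tag{3}$$

Here $\sigma(a)$ is the probability of tapping after the preview $a$. The *null* test channel has $\sigma=0$.

Let $P$ be a distribution of $(T,Q,U,X)$ that satisfies the Markov chain $T-Q-U-X$. Together with the two DMCs and $\nu$, it defines the joint distribution $P\,p_{Y|X}\,p_{VZ|X}\,\nu_{W|AZ}$. The *cost* of $\nu$ is $\mathbb E\,\sigma(A)$, and $\nu$ is *admissible* if its cost is at most $\alpha$. Define

$$G_1(P,\nu)=I(U;Y|T)-I(U;V|T)+I(Z;W|U,V)-\rho,\tag{4}$$

$$G_2(P,\nu)=I(U;Y|Q)-I(U;V,W|Q),\tag{5}$$

$$F(P)=\min_{\nu\ \rm admissible}\max\{G_1(P,\nu),\,G_2(P,\nu)\}.$$

**Theorem 1.** *For $0<\alpha\le1$ and $\rho\ge0$,*

$$\mathsf C_s(\alpha,\rho)=\mathsf C_s^{\rm CR}(\alpha,\rho)=\sup_{T-Q-U-X}F(P).\tag{6}$$

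*No higher rate is achievable even if common randomness is allowed, the message is uniform, the error probability is averaged, and secrecy is required only against devices of size $n^3$.*

**Proof:** See Section IV for achievability and Section V for the converse. ∎

**Remark 1.** The capacity is therefore the same for every size limit between $n^3$ and $2^{o(n)}$. In the minimum, $|\mathcal Z|+3$ output symbols suffice. The supremum is over finite alphabets, and it can be approximated to any prescribed accuracy with alphabets of bounded size; see Section VI.

**Corollary 1 (no output constraint).** *If $\rho\ge\log|\mathcal X|+\log|\mathcal Z|$, the capacity is*

$$\sup_{Q-U-X}\Big[I(U;Y|Q)-I(U;V|Q)-\max_{\sigma:\,\mathbb E\sigma(A)\le\alpha}\sum_a p(a)\sigma(a)\,I(U;Z|V,Q,A=a)\Big].\tag{7}$$

**Proof:** Here $G_1\le0$, and a constant $U$ gives $G_2=0$. Hence only $G_2$ matters. For a given $\sigma$, data processing shows that $G_2$ is smallest when $W=Z$ at the tapped positions. ∎

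**Remark 2.** For constant $A$ and $Z=X$, the variable $Q$ can be removed, and (7) becomes $\max[I(U;Y)-I(U;V)-\alpha I(U;X|V)]$. This is the capacity of [6], which includes those of [2] and [5]. It is thus unchanged when a small circuit chooses the taps adaptively. For $A=V$, (7) covers a device that inspects all the noisy observations before tapping.

**Corollary 2 (the device reads the whole codeword).** *Let $\alpha=1$, $Z=X$ and $A=V$, and let $V$ be degraded with respect to $Y$. The capacity is $[\max_{p_X}I(X;Y|V)-\rho]^+$.*

**Proof:** With constant $T,Q$ and $U=X$, we have $G_1=I(X;Y|V)-\rho$, while a constant $U$ gives $F\ge0$. For the upper bound, draw $W$ from $p_{Y|XV}$ under the degraded joint distribution. Then $G_2=0$ and $G_1=I(X;Y|V,T)-\rho$. ∎

**Corollary 3 (binary symmetric channels).** *Let $\alpha=1$, $\rho\le1$, and let $V$ be constant. Let $p_{Y|X}$ and $p_{Z|X}$ be binary symmetric with crossover probabilities $p,r\le1/2$. The capacity is*

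$$\big[h\big(r*h^{-1}(1-\rho)\big)-h(p)\big]^+.\tag{8}$$

**Proof:** Take $T,Q$ constant and $U=X$ uniform, and put $x=I(Z;W)$. Mrs. Gerber's lemma [20] gives $I(X;W)\le g(x)=1-h(r*h^{-1}(1-x))$, where $g$ is increasing and concave. Also $g(0)=0$ and $g(x)\le x$, so $x-g(x)$ is nondecreasing. If $x\le\rho$, then $G_2\ge1-h(p)-g(\rho)$. If $x>\rho$, then $G_1\ge 1-h(p)+x-g(x)-\rho\ge1-h(p)-g(\rho)$.

For the upper bound, let $\nu$ be binary symmetric with crossover probability $h^{-1}(1-\rho)$. Then $I(Z;W|T)\le\rho$, so $G_1\le I(U;Y|T)-I(U;W|T)$. Both $G_1$ and $G_2$ are thus at most the secrecy capacity of the pair $(p_{Y|X},p_{W|X})$, which is (8). ∎

**Remark 3.** For $p=0.2$ and $r=0.1$, the device has a better channel than the receiver. Subtracting $\rho$ from the main channel capacity gives a positive rate only up to $\rho\approx0.278$. The capacity (8) is positive up to $\rho\approx0.456$.

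## IV. Achievability

Fix $P$ with $F=F(P)>0$, and put $I_1=I(U;Y|T)$ and $I_2=I(U;Y|Q)$. Replacing $Q$ by $(T,Q)$ and $U$ by $(T,Q,U)$, we may assume that $T$ is a function of $Q$, and $Q$ a function of $U$. The null test channel shows that $F\le I_1$.

We may also assume that $I_2>0$. Otherwise $G_2\le0$, so $G_1\ge F$ for every admissible $\nu$, and we can replace $Q$ by $T$.

In this section, $p$ denotes the distribution under which $(U_i,X_i,V_i,Z_i)$ are i.i.d. and $O$ is produced by a given device. Define

$$\imath_1=\log\frac{p(O|U^n)}{p(O|T^n)},\qquad \imath_2=\log\frac{p(O|U^n)}{p(O|Q^n)}.\tag{9}$$

### A. Useful Lemmas

The first lemma is used in both directions of the proof.

**Lemma 1.** *Let $E_1,\dots,E_n\in\mathcal E$ be conditionally independent given $B$, and let $K$ be a function of $B$. Then $\varphi=\log p(E^n|K)$ satisfies $\mathbb E(\varphi-\mathbb E[\varphi|B])^4\le cn^2$, where $c$ depends only on $|\mathcal E|$.*

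**Proof:** See Appendix A. ∎

The next lemma is the main step. It places no limit on the size of the device.

**Lemma 2.** *For every $\eta>0$ there is a constant $c$ such that, for all $n$ and all devices,*

$$p\big(\imath_1>n(I_1-F+\eta)\ \text{ and }\ \imath_2>n(I_2-F+\eta)\big)\le cn^{-2}.\tag{10}$$

**Proof:** See Appendix B. ∎

We also use two known bounds.

**Lemma 3 (Chernoff bound [6, Lemma 6]).** *If independent random variables in $[0,b]$ have means summing to at most $\bar m$, then for $\epsilon\in[0,1]$ their sum reaches $(1+\epsilon)\bar m$ with probability at most $\exp(-\epsilon^2\bar m/(3b))$.*

**Lemma 4 ([21, Lemma 2]).** *If two distributions of $(E,K)$ are within total variation distance $\epsilon$, their values of $H(E|K)$ differ by at most $2\epsilon\log|\mathcal E|+(1+\epsilon)h(\epsilon/(1+\epsilon))$, whatever the alphabet of $K$.*

### B. Proof

Let $0<R_s<F$. Choose $\eta>0$ with $R_s\le F-6\eta$ and $3\eta<I_2$, and put $\xi=n^{-2}$.

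*Codebook.* Let $R_1=I(Q;Y|T)+\eta$ and $R_2=I_2-3\eta$. Draw independently

* $2^{n\eta}$ sequences $t^n(k_0)$ from $P_T^n$;
* for each of them, $2^{nR_1}$ sequences $q^n(k_0,k_1)$ from $P_{Q|T}^n$;
* for each of those, $2^{nR_2}$ sequences $u^n(k_0,k_1,k_2)$ from $P_{U|Q}^n$.

There are $N=2^{n(I_1-\eta)}$ indices $\ell=(k_0,k_1,k_2)$. Assign each index to an independent uniform message, and let $\mathcal B_m$ be the bin of $m$. The mean bin size is $N'=N2^{-nR_s}\ge2^{5\eta n}$. To send $m$, the transmitter picks $\ell$ uniformly from $\mathcal B_m$ and passes $u^n(\ell)$ through $P_{X|U}$.

The receiver decodes $\ell$ by joint typicality. Let $e(\ell)$ be its error probability, and $\bar e$ the average over $\ell$. Since

$$R_2<I(U;Y|Q),\qquad R_1+R_2<I(U;Y|T),\qquad \eta+R_1+R_2<I(U;Y),$$

the packing lemma [20] gives $\mathbb E\bar e\to0$.

*From the i.i.d. input to the codebook.* Fix a device. Call $(u^n,o)$ *exposed* if it lies in the event in (10). Let $\beta(\ell)$ be the probability of exposure when $u^n(\ell)$ is sent, and let $\bar\beta$ be its average over $\ell$.

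Each codeword has distribution $P_U^n$, so $\mathbb E\bar\beta\le c\xi$ by Lemma 2. Moreover, $\bar\beta$ is the mean of $2^{n\eta}$ independent variables in $[0,1]$, one for each $k_0$. By Hoeffding's inequality,

$$\bar\beta\le(c+1)\xi\tag{11}$$

except with probability $\exp(-2\xi^22^{n\eta})$.

*A common reference distribution.* Fix the codebook, and define

$$r(o)=\tfrac12\,2^{-n\eta}\sum_{k_0}p\big(o|t^n(k_0)\big)+\tfrac12\,2^{-n(\eta+R_1)}\sum_{k_0,k_1}p\big(o|q^n(k_0,k_1)\big).$$

Let $p^\circ(o|\ell)$ equal $p(o|u^n(\ell))$ if $(u^n(\ell),o)$ is not exposed, and zero otherwise. For a pair that is not exposed, at least one of the following holds:

$$p(o|u^n(\ell))\le2^{n(I_1-F+\eta)}p(o|t^n(k_0)),\qquad p(o|u^n(\ell))\le2^{n(I_2-F+\eta)}p(o|q^n(k_0,k_1)).$$

Since $R_1+I_2=I_1+\eta$, either inequality implies

$$p^\circ(o|\ell)\le 2N2^{-n(F-4\eta)}r(o).\tag{12}$$

The code therefore does not need to know which layer the device has left uncertain.

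*Binning.* Let $\bar p(o)=N^{-1}\sum_\ell p(o|u^n(\ell))$. Consider, for all $m$ and $o$, the inequalities

$$|\mathcal B_m|\ge(1-\xi)N',\qquad\sum_{\ell\in\mathcal B_m}\beta(\ell)\le2N'(\bar\beta+\xi),\qquad\sum_{\ell\in\mathcal B_m}e(\ell)\le2N'(\bar e+\xi),\tag{13}$$

$$\sum_{\ell\in\mathcal B_m}p^\circ(o|\ell)\le(1+\xi)N'\big(\bar p(o)+\xi r(o)\big).\tag{14}$$

Each fails with probability at most $\exp(-\xi^32^{2\eta n}/6)$ over the binning. The first follows from the lower-tail Chernoff bound and the others from Lemma 3, with $b$ given by (12) in the case of (14). There are only exponentially many pairs $(m,o)$. Thus, for large $n$, (11), (13) and (14) all hold except with probability $\exp(-2^{3\eta n/4})$.

When they hold, we split the distribution of $O$ given $M=m$ into its exposed and unexposed parts, and obtain

$$\mathbb V(P_{O|M=m},\bar p)\le\frac{2(\bar\beta+\xi)}{1-\xi}+\frac{(1+\xi)^2}{1-\xi}-1=O(n^{-2})\quad\text{for every }m.$$

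The alphabet of $O$ has exponential size. Lemma 4 therefore gives $I(M;O)=O(1/n)$ for every $P_M$. By (13), the error probability of every message is at most $2(\bar e+\xi)/(1-\xi)$.

*The two capacities.* For $\mathsf C_s^{\rm CR}$, let $\Gamma$ be the codebook together with the binning. For each device, the exceptional values of $\Gamma$ contribute at most $nR_s\exp(-2^{3\eta n/4})$ to the leakage. Hence (1) and (2) hold.

For $\mathsf C_s$, take $\delta=\eta/4$. There are at most $2^{2^{\eta n/2}}$ devices of size $2^{\delta n}$. By the union bound and Markov's inequality, some realization has $\bar e\le2\mathbb E\bar e$ and satisfies (11), (13) and (14) for all of them. This realization satisfies (1) and (2) without common randomness. ∎

## V. Converse

Consider a sequence of codes of rate $R_s$, possibly with common randomness. Assume that $M$ is uniform, the average error probability vanishes, and $I(M;V^n,L|\Gamma)\to0$ uniformly over devices of size $n^3$. In this section, $p$ denotes the distribution induced by the code.

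We first reduce the test channels to a finite family. Given $\nu_1,\dots,\nu_k$ and a distribution $\pi$ on $\{1,\dots,k\}$, define $\nu_\pi$ as follows. It draws $c\sim\pi$ and applies $\nu_c$. If the result $w$ is "?", it outputs "?", and otherwise it outputs $(c,w)$.

**Lemma 5.** *The cost of $\nu_\pi$ and the values $G_j(P,\nu_\pi)$ are affine in $\pi$. For each $\epsilon\in(0,1/2)$ there is a family $\nu_1,\dots,\nu_k$, independent of $P$ and containing the null channel, with the following property. For every $P$ and every admissible $\nu$, some $\nu_\pi$ has cost at most $(1-\epsilon)\alpha$ and satisfies*

$$|G_j(P,\nu_\pi)-G_j(P,\nu)|\le\theta(\epsilon),\qquad j=1,2,$$

*where $\theta$ depends only on $|\mathcal Z|$ and $\theta(\epsilon)\to0$ as $\epsilon\to0$.*

**Proof:** See Appendix C. ∎

Next, pass $(A^n,Z^n)$ memorylessly through a test channel $\nu$ to obtain $W^n$. Let $S_i=\mathbb 1\{W_i\ne\,?\}$, and define

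$$\imath(m)=\log\frac{p(V^n,W^n|m,\Gamma)}{p(V^n,W^n|\Gamma)},\qquad\jmath=\log\frac{\nu^n(W^n|A^n,Z^n)}{p(W^n|V^n,M,\Gamma)}.$$

The following lemma says that $W^n$ cannot be both informative and cheap to deliver.

**Lemma 6.** *For every test channel $\nu$ and every $\epsilon>0$,*

$$p\Big(\sum_iS_i\le\alpha n,\ \ \jmath\le n(\rho-3\epsilon),\ \ \imath(M)>\epsilon n\Big)\to0.$$

**Proof:** See Appendix D. ∎

Fix $\epsilon\in(0,1/2)$ and the family of Lemma 5. All channels $\nu_\pi$ have the same output alphabet $\mathcal W$. Choose $0<\zeta\le\epsilon\alpha/4$ with $h(\zeta)+\zeta\log|\mathcal W|\le\epsilon$. Let $\Pi_0$ be a finite $\zeta$-net, in total variation, of the distributions $\pi$.

*Step 1: A stable subcode.* Let $B=(\Gamma,M,X^n)$. Partition the distributions on $\mathcal X$ into finitely many cells of diameter at most $\zeta$. Label each value of $B$ with

* the cell containing the type of $X^n$;
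* for each $\pi\in\Pi_0$, whether $\mathbb E[\imath(M)|B]\le2\epsilon n$ under $\nu_\pi$.

The number of labels does not depend on $n$. Some label therefore has probability at least a constant $c_0>0$. Let $\tilde p$ be $p$ conditioned on that label. The conditioning concerns only $B$, so all channels are unchanged, and $\mathbb D(\tilde p\|p)\le\log(1/c_0)$.

From now on, information quantities are computed under $\tilde p$. The divergence bound gives $H(M|\Gamma)\ge nR_s-O(1)$, and the error probability still vanishes. Conditioning on the indicator of the label raises a mutual information by at most one bit. Thus

$$I(M;Y^n|\Gamma)\ge nR_s-o(n),\qquad I(M;V^n|\Gamma)=O(1).\tag{15}$$

Costs are now computed under the time-averaged input distribution of $\tilde p$. Let $\Pi$ be the nonempty compact convex set of $\pi$ for which $\nu_\pi$ has cost at most $(1-\epsilon)\alpha$. With $W^n$ generated by $\nu_\pi$, define

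$$n\,g_1(\pi)=I(M;Y^n|\Gamma)-I(M;V^n|\Gamma)+I(Z^n;W^n|V^n,M,\Gamma)-n\rho,$$

$$n\,g_2(\pi)=I(M;Y^n|\Gamma)-I(M;V^n,W^n|\Gamma).$$

*Step 2: A dichotomy.* We claim that, for large $n$,

$$\max\{g_1(\pi),g_2(\pi)\}\ge R_s-6\epsilon\quad\text{for all }\pi\in\Pi.\tag{16}$$

First let $\pi\in\Pi_0$ be within $\zeta$ of $\Pi$. Conditional divergences between $\tilde p$ and $p$ are at most $\log(1/c_0)$, so

$$I(M;V^n,W^n|\Gamma)\le\tilde{\mathbb E}\,\imath(M)+O(1),\qquad I(Z^n;W^n|V^n,M,\Gamma)\ge\tilde{\mathbb E}\,\jmath-O(1).\tag{17}$$

If the label says that $\mathbb E[\imath(M)|B]\le2\epsilon n$, then (15) and (17) give $g_2(\pi)\ge R_s-3\epsilon$.

Otherwise, Lemma 1 gives $\tilde p(\imath(M)>\epsilon n)\to1$. Given $B$, the $S_i$ are independent, and their mean is at most $(1-\epsilon)\alpha+2\zeta\le\alpha-\epsilon\alpha/2$ on average over $i$. Hence $\tilde p(\sum_iS_i\le\alpha n)\to1$. Lemma 6 now forces $\tilde p(\jmath>n(\rho-3\epsilon))\to1$. Since $\mathbb E2^{-\jmath}\le1$, the negative part of $\jmath$ has bounded expectation. It follows that $\tilde{\mathbb E}\jmath\ge n(\rho-3\epsilon)-o(n)$, and (15) and (17) give $g_1(\pi)\ge R_s-5\epsilon$.

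Finally, if $\mathbb V(\pi,\pi')\le\zeta$, the two output sequences can be coupled to differ in each position with probability at most $\zeta$. By Fano's inequality, each has conditional entropy at most $n\epsilon$ given the other. Hence $|g_j(\pi)-g_j(\pi')|\le\epsilon$, which proves (16).

*Step 3: Single-letter form.* Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put

$$T=(J,\Gamma,Y_{J+1}^n,V^{J-1}),\qquad Q=(T,W^{J-1}),\qquad U=(Q,M),$$

and $(X,Y,V,Z,W)=(X_J,Y_J,V_J,Z_J,W_J)$. Let $P^\pi$ be the distribution of $(T,Q,U,X)$. Its $X$-marginal does not depend on $\pi$. By memorylessness, the joint distribution of all these variables is the one defined by $P^\pi$ and $\nu_\pi$ in Section III.

For any sequence $E^n$ and any $K$, telescoping $H(E^{i-1},Y_i^n|K)$ gives the Csiszár sum identity in the form

$$H(Y^n|K)-H(E^n|K)=\sum_i\big[H(Y_i|K,Y_{i+1}^n,E^{i-1})-H(E_i|K,Y_{i+1}^n,E^{i-1})\big].$$

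Applying it three times, we obtain

$$\begin{aligned}H(Y^n|\Gamma)-H(V^n|\Gamma)&=n[H(Y|T)-H(V|T)],\\H(Y^n|\Gamma)-H(V^n,W^n|\Gamma)&=n[H(Y|Q)-H(V,W|Q)],\\H(Y^n|M,\Gamma)-H(V^n,W^n|M,\Gamma)&=n[H(Y|U)-H(V,W|U)].\end{aligned}$$

The second left side minus the third is $ng_2(\pi)$. The first minus the third is $ng_1(\pi)+n\rho+nH(W|V,Z)$. Comparing with (4) and (5),

$$g_j(\pi)=G_j(P^\pi,\nu_\pi),\qquad j=1,2.\tag{18}$$

*Step 4: The fixed point.* Fix a large $n$. For $\pi,\pi'\in\Pi$ and $\lambda\in[0,1]$, let

$$\Phi(\pi,\pi',\lambda)=\lambda G_1(P^\pi,\nu_{\pi'})+(1-\lambda)G_2(P^\pi,\nu_{\pi'}).$$

This function is continuous, affine in $\pi'$, and affine in $\lambda$. The correspondence

$$(\pi,\lambda)\mapsto\operatorname*{argmin}_{\pi'\in\Pi}\Phi(\pi,\pi',\lambda)\times\operatorname*{argmax}_{\lambda'\in[0,1]}\Phi(\pi,\pi,\lambda')$$

therefore has a closed graph and nonempty convex values. By Kakutani's theorem [22], it has a fixed point $(\pi^*,\lambda^*)$. For every $\pi'\in\Pi$, (16) and (18) give

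$$\max_jG_j(P^{\pi^*},\nu_{\pi'})\ge\Phi(\pi^*,\pi',\lambda^*)\ge\Phi(\pi^*,\pi^*,\lambda^*)=\max_jg_j(\pi^*)\ge R_s-6\epsilon.$$

By Lemma 5, $F(P^{\pi^*})\ge R_s-6\epsilon-\theta(\epsilon)$. Letting $\epsilon\to0$ completes the proof of Theorem 1. ∎

## VI. Discussion

The two terms in (6) are two ways of bounding what the wiretapper learns. In $G_1$, she is charged with the full output rate $\rho$, less the part $I(Z;W|U,V)$ that only describes noise. In $G_2$, she is given the layer $Q$ and the uncompressed $W$, and the layer $U$ must protect the message. One code attains the better of the two bounds, whichever test channel the device uses.

The variable $T$ is a time-sharing variable, yet the test channel does not depend on it. The wiretapper may eventually learn $T^n$, but it comes from a codebook too large for her device to exploit.

The formula can be evaluated to any accuracy. By Lemma 5, restricting the minimum to admissible mixtures $\nu_\pi$ changes $F(P)$ by at most $\theta(\epsilon)$. The restricted minimum depends on $P$ only through $P_X$ and the $2k$ numbers $G_j(P,\nu_c)$. Apply Carathéodory's theorem to $T$, then to $Q$ for each value of $T$, and then to $U$ for each value of $Q$. This preserves those quantities with alphabets of size at most $(|\mathcal X|+2k)^3$. We do not know whether the exact supremum is always attained on finite alphabets.

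As in [5], [6], the codes are random and are not computationally efficient. When the device sees the whole codeword and there is no common randomness, the decoder must in fact exceed the device's size limit, up to the cost of simulating the main channel.

## VII. Conclusion

We have determined the secrecy capacity of the wiretap channel when the wiretapper supplements her noisy observation with adaptive taps and arbitrary rate-limited computation on them. Against any device of subexponential size, information theoretic secrecy remains possible up to the single-letter rate (6), and a device of polynomial size rules out every higher rate.

Two questions remain open here. One is the tradeoff between the rate and the exponent $\delta$ of the device size. The other is the capacity when the device can also jam the main channel.

## Appendix A: Proof of Lemma 1

Write $\varphi-\mathbb E[\varphi|B]=\sum_i\Delta_i$, where $\Delta_i=\mathbb E[\varphi|B,E^i]-\mathbb E[\varphi|B,E^{i-1}]$. We have

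$$\varphi=\log p(E^{n\setminus i}|K)+\chi_i,\qquad\chi_i=\log p(E_i|E^{n\setminus i},K).$$

Given $B$, the first term and $E^{i-1}$ are jointly independent of $E_i$, so the first term does not contribute to $\Delta_i$. Therefore

$$\mathbb E\Delta_i^4\le16\,\mathbb E\chi_i^4\le16|\mathcal E|\max_{0<t\le1}t\log^4t.$$

Burkholder's inequality [23] states that $\mathbb E(\sum_i\Delta_i)^4\le c'\,\mathbb E(\sum_i\Delta_i^2)^2$ for martingale differences, with an absolute constant $c'$. The right side is at most $c'n\sum_i\mathbb E\Delta_i^4$. ∎

## Appendix B: Proof of Lemma 2

### A. The transcript

Let $S_i$ indicate that position $i$ is tapped. Let $\tilde Z_i=Z_i$ if $S_i=1$, and $\tilde Z_i=\,?$ otherwise. Put $D_i=(A_i,\tilde Z_i)$. The output $L$ is a function of the transcript $D^n$.

The inputs that produce a given transcript are exactly those that agree with it. Hence, given $D^n$, the triples $(U_i,V_i,Z_i)$ are independent. Their distributions $p(u,v,z|D_i)$ are obtained by conditioning on $A=a$ if $D_i=(a,?)$, and on $(A,Z)=(a,z)$ if $D_i=(a,z)$.

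We have

$$\imath_1=\log p(U^n,V^n|L)-\log p(T^n,V^n|L)-\log p(U^n)+\log p(T^n),$$

and similarly for $\imath_2$. By Lemma 1 with $B=D^n$, each $\imath_j$ is within $\eta n/2$ of $\mathbb E[\imath_j|D^n]$ except with probability $O(n^{-2})$. It thus suffices to find $\gamma>0$, independent of $n$ and the device, such that the event

$$\mathcal A=\big\{\mathbb E[\imath_j|D^n]>n(I_j-F+\eta/2)\ \text{ for }j=1,2\big\}$$

has probability less than $2^{-\gamma n}$.

Suppose that $p(\mathcal A)\ge2^{-\gamma n}$, and let $\tilde p=p(\cdot|\mathcal A)$. Then $\mathbb D(\tilde p\|p)\le\gamma n$, and the conditional distribution given $D^n$ is unchanged. Below, tildes on $\mathbb E$ and $H$ refer to $\tilde p$. The notation $o_\gamma(1)$ denotes a term that vanishes as $\gamma\to0$, uniformly in $n$ and the device.

### B. The induced test channel

Let $J$ be an independent uniform position, and put

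$$W^0=(J,L,V^{n\setminus J},Q^{n\setminus J},U^{J-1}).$$

Let $W=W^0$ if $S_J=1$, and $W=\,?$ otherwise. Under $\tilde p$, the Markov chain $(U_J,V_J,Z_J)-D_J-W^0$ holds. The distribution of $(D_J,W,U_J,V_J,Z_J)$ therefore has the form

$$\tilde p_D(d)\,\kappa(w|d)\,p(u,v,z|d).\tag{19}$$

Since $p$ is i.i.d., the marginal of $(U_J,V_J,Z_J)$ under $\tilde p$ has divergence at most $\gamma$ from $p_{UVZ}$. By Pinsker's inequality, it is within $o_\gamma(1)$ of $p_{UVZ}$ in total variation.

For $p(a)>0$, define

$$\sigma(a)=\min\{1,\ \tilde p(A_J=a,S_J=1)/p(a)\},$$

and let $\nu(w|a,z)=\sigma(a)\kappa(w|a,z)$ for $w\ne\,?$. The cost of $\nu$ is at most $\tilde p(S_J=1)\le\alpha$, so $\nu$ is admissible.

The distribution defined by $P$ and $\nu$ is (19) with $\tilde p_D$ replaced by $p_D^\sigma$, where $p_D^\sigma(a,?)=p(a)(1-\sigma(a))$ and $p_D^\sigma(a,z)=p(a,z)\sigma(a)$. By the choice of $\sigma$,

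$$|\tilde p_D(a,?)-p_D^\sigma(a,?)|\le|\tilde p(A_J=a)-p(a)|.$$

Moreover, $\tilde p_D(a,z)=\tilde p(A_J=a,Z_J=z)-\tilde p_D(a,?)p(z|a)$, and the analogous identity holds for $p_D^\sigma$. Hence $\mathbb V(\tilde p_D,p_D^\sigma)=o_\gamma(1)$.

By Lemma 4, the single-letter conditional entropies below may be evaluated under $(P,\nu)$ at a cost of $o_\gamma(1)$, although the alphabet of $W$ grows with $n$.

### C. Bounding $\imath_2$

Write $\imath_2=\log p(U^n|Q^n,O)-\log p(U^n|Q^n)$. The second term has $\tilde p$-expectation $n(H(U|Q)+o_\gamma(1))$. By Gibbs' inequality and the chain rule,

$$-\tilde{\mathbb E}\log p(U^n|Q^n,O)\ge\tilde H(U^n|Q^n,V^n,L)=n\tilde H(U_J|Q_J,V_J,W^0)\ge n\tilde H(U_J|Q_J,V_J,W).$$

For the last step, we condition further on $S_J$. When $S_J=0$, $D_J$ is a function of $V_J$, so the Markov chain allows us to drop $W^0$. Consequently,

$$\tilde{\mathbb E}\,\imath_2\le n\big(I(U;V,W|Q)+o_\gamma(1)\big)=n\big(I_2-G_2(P,\nu)+o_\gamma(1)\big).\tag{20}$$

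### D. Bounding $\imath_1$

Since $L$ is a function of $D^n$,

$$\imath_1=\log\frac{p(V^n|U^n)}{p(V^n|T^n)}-\log p(L|T^n,V^n)+\log p(D^n|U^n,V^n)-\log p(D^n|U^n,V^n,L).$$

We bound the $\tilde p$-expectations of the four terms in turn.

The first is $n(I(U;V|T)+o_\gamma(1))$. The second is at most $\tilde H(L)+\gamma n\le(\rho+\gamma)n$. The third equals $n\tilde{\mathbb E}[S_J\log p(Z_J|U_J,V_J)]$, because $p(D^n|U^n,V^n)=\prod_{i:S_i=1}p(Z_i|U_i,V_i)$.

The fourth is at most $\tilde H(D^n|U^n,V^n,L)+\gamma n$. To bound this entropy, fix $(u^n,v^n,l)$. This determines $a^n$, and the value $w_i$ taken by $W^0$ when $J=i$. Run the device on $a^n$, answering its tap at position $i$ by a draw from $\tilde p(Z_J=\cdot\,|U_J=u_i,V_J=v_i,W=w_i)$, chosen arbitrarily if the condition has probability zero. This defines a probability distribution on transcripts, in whatever order the taps are made. Gibbs' inequality with this distribution gives

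$$\tilde H(D^n|U^n,V^n,L)\le n\tilde H(\tilde Z_J|U_J,V_J,W).$$

Under $(P,\nu)$, the tap indicator $S$ is independent of $Z$ given $(U,V)$, so

$$-\mathbb E[S\log p(Z|U,V)]-H(\tilde Z|U,V,W)=I(Z;W|U,V).$$

Adding the four bounds, we obtain

$$\tilde{\mathbb E}\,\imath_1\le n\big(I(U;V|T)+\rho-I(Z;W|U,V)+o_\gamma(1)\big)=n\big(I_1-G_1(P,\nu)+o_\gamma(1)\big).\tag{21}$$

By the definition of $\mathcal A$, (20) and (21) imply $G_j(P,\nu)<F-\eta/2+o_\gamma(1)$ for both $j$. For small $\gamma$, this contradicts the definition of $F$. ∎

## Appendix C: Proof of Lemma 5

The functions $G_1$ and $G_2$ depend on $\nu$ only through $I(Z;W|U,V)$ and $I(U;W|V,Q)$. Because $A$ is a function of $V$, each of these has the form

$$\sum_a\sum_{w\ne?}\psi_a\big(\nu(w|a,\cdot)\big),$$

with $\psi_a$ positively homogeneous of degree one. The symbol "?" contributes nothing, by (3). This proves that $G_1$ and $G_2$ are affine in $\pi$, and the same is clear for the cost.

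For each $a$, apply Carathéodory's theorem for cones in $\mathbb R^{|\mathcal Z|+2}$. It rescales the vectors $\nu(w|a,\cdot)$, $w\neq\,?$, so that at most $|\mathcal Z|+2$ are nonzero, while preserving their sum and the two sums of $\psi_a$-values. Output labels can be reused for different $a$. Thus every test channel is equivalent to one with $|\mathcal Z|+3$ outputs.

These channels form a compact set. Choose a finite subset that contains the null channel and approximates every member, row by row, within total variation distance $\epsilon\alpha$. Given an admissible $\nu$, let $\pi$ put mass $1-2\epsilon$ on its approximation and mass $2\epsilon$ on the null channel. The cost is at most $(1-2\epsilon)(1+\epsilon)\alpha\le(1-\epsilon)\alpha$.

Both mutual informations are differences of conditional entropies of $W$, so Lemma 4 bounds the approximation error. Both are at most $\log|\mathcal Z|$, so the mixing changes them by at most $2\epsilon\log|\mathcal Z|$. ∎

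## Appendix D: Proof of Lemma 6

### A. The device

We describe a random device, whose random choices $\omega$ are revealed to the wiretapper.

The device draws $S_i$ with $\mathbb P(S_i=1|A_i)=\sigma(A_i)$. If $\sum_iS_i>\alpha n$, it aborts and outputs zeros. Otherwise it taps the selected positions. Define $D_i$ as in Appendix B, and let $\kappa(w|d)$ be the channel from $D_i$ to $W_i$ induced by $\nu$. For the analysis, we define $W^n$ by the rule below even when the device aborts.

Divide the positions into blocks of a fixed length $b$, the last one possibly shorter. For each block, $\omega$ contains an independent uniformly random ordering of the $N_b=|\mathcal W|^b$ output words. Given the block's input $d^b$, the device draws a conditional type class $\mathcal T$ with probability $\kappa^b(\mathcal T|d^b)$, and selects the first word of $\mathcal T$ in the ordering. This word is uniform on $\mathcal T$. Hence $W^n$ has exactly the distribution produced by $\nu^n$.

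Finally, the device outputs $L=\mathsf h(W^n)$, where $\mathsf h$ is a uniformly random linear map from the binary representation of $W^n$ to $\lfloor\rho n\rfloor$ bits.

For fixed $\omega$, the device consists of tables of constant size, the routing of indices to tap gates, and a matrix multiplication. Its size is $O(n^2\log n)$. Therefore $I(M;\Gamma,\omega,V^n,L)\to0$.

### B. A short list containing $W^n$

Let $H_b=\sum_{r=1}^{N_b}1/r$, and give a word of rank $r$ in its block's ordering the weight $\phi=N_b/(rH_b)$. Every fixed word has expected weight one. The first word of $\mathcal T$ has expected rank $(N_b+1)/(|\mathcal T|+1)\le N_b/|\mathcal T|$. Each word of $\mathcal T$ has probability $\kappa^b(\mathcal T|d^b)/|\mathcal T|$. Summing over the classes, the selected word $W^b$ satisfies

$$\mathbb E\left[\frac1{\phi(W^b)\,\kappa^b(W^b|d^b)}\right]\le H_b\,(b+1)^{|\mathcal D||\mathcal W|}.$$

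Let $\phi(w^n)$ be the product of the block weights. The blocks are independent given $D^n$, and the bound above is polynomial in $b$. For a sufficiently large fixed $b$, Markov's inequality gives

$$\phi(W^n)\,\kappa^n(W^n|D^n)\ge2^{-2\epsilon n}\tag{22}$$

except with probability $2^{-\epsilon n}$.

The wiretapper knows $S^n$ from $V^n$ and $\omega$. For each $m$, she forms the list

$$\mathcal L(m)=\big\{w^n:\ p(w^n|V^n,S^n,m,\Gamma)\,\phi(w^n)\ge2^{-n(\rho-\epsilon)}\big\},$$

which is empty if the condition has probability zero. The orderings are independent of $(\Gamma,V^n,S^n)$, so $\mathbb E|\mathcal L(m)|\le2^{n(\rho-\epsilon)}$.

Cancelling the probability of $S^n$ given $A^n$, we have

$$\jmath=\log\frac{\kappa^n(W^n|D^n)}{p(W^n|V^n,S^n,M,\Gamma)}.$$

Thus (22) and $\jmath\le n(\rho-3\epsilon)$ together imply $W^n\in\mathcal L(M)$.

### C. The test

The wiretapper *accepts* $m$ if the device did not abort and some $w^n\in\mathcal L(m)$ satisfies

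$$\mathsf h(w^n)=L\qquad\text{and}\qquad\log\frac{p(V^n,w^n|m,\Gamma)}{p(V^n,w^n|\Gamma)}>\epsilon n.$$

The true message is accepted with probability at least that of the event in Lemma 6, minus $2^{-\epsilon n}$.

Now let $M'$ be uniform and independent of everything else. If $M'$ is accepted, then either $\imath(M')>\epsilon n$, or some word of $\mathcal L(M')$ other than $W^n$ has the same hash as $W^n$. The first event has probability at most $2^{-\epsilon n}$, since $\mathbb E2^{\imath(M')}\le1$. The second has probability at most $2^{n(\rho-\epsilon)-\lfloor\rho n\rfloor}\le2^{1-\epsilon n}$.

Since $I(M;\Gamma,\omega,V^n,L)\to0$, Pinsker's inequality shows that the acceptance probabilities of $M$ and $M'$ differ by a vanishing amount. The probability in Lemma 6 therefore tends to zero. ∎

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 1978.

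[3] L. H. Ozarow and A. D. Wyner, "Wire-tap channel II," *AT&T Bell Lab. Tech. J.*, 1984.

[4] M. Nafea and A. Yener, "Wiretap channel II with a noisy main channel," *Proc. IEEE ISIT*, 2015.

[5] Z. Goldfeld, P. Cuff, and H. H. Permuter, "Semantic-security capacity for wiretap channels of type II," *IEEE Trans. Inf. Theory*, 2016.

[6] M. Nafea and A. Yener, "A new wiretap channel model and its strong secrecy capacity," arXiv:1701.07007, 2017.

[7] Z. Goldfeld, P. Cuff, and H. H. Permuter, "Arbitrarily varying wiretap channels with type constrained states," arXiv:1601.03660, 2016.

[8] E. Hänggi, I. Méndez Veiga, and L. Wang, "Security for adversarial wiretap channels," arXiv:2404.01760, 2024.

[9] U. Maurer, "Conditionally-perfect secrecy and a provably-secure randomized cipher," *J. Cryptology*, 1992.

[10] F. Davì, S. Dziembowski, and D. Venturi, "Leakage-resilient storage," *Proc. SCN*, 2010.

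[11] A. Sheikholeslami, D. Goeckel, and H. Pishro-Nik, "Everlasting secrecy by exploiting non-idealities of the eavesdropper's receiver," arXiv:1210.1790, 2012.

[12] A. Broadbent, U. Kapshikar, and D. Rochette, "Keyless secrecy against bounded adversaries," arXiv:2609.12251, 2026.

[13] V. Guruswami and A. Smith, "Optimal rate code constructions for computationally simple channels," *J. ACM*, 2016.

[14] A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

[15] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.

[16] C. H. Bennett, P. W. Shor, J. A. Smolin, and A. V. Thapliyal, "Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem," *IEEE Trans. Inf. Theory*, 2002.

[17] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory*, 2021.

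[18] E. Graves and T. F. Wong, "Inducing information stability to obtain information theoretic necessary requirements," *IEEE Trans. Inf. Theory*, 2020.

[19] M. Bellare, S. Tessaro, and A. Vardy, "Semantic security for the wiretap channel," *Proc. CRYPTO*, 2012.

[20] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[21] A. Winter, "Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints," *Commun. Math. Phys.*, 2016.

[22] S. Kakutani, "A generalization of Brouwer's fixed point theorem," *Duke Math. J.*, 1941.

[23] D. L. Burkholder, "Distribution function inequalities for martingales," *Ann. Probab.*, 1973.
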